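# The fractional Gross–Pitaevskii equation as the many-body limit of a gas of Lévy-flying bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fractional Gross–Pitaevskii equation (FGPE) has been proposed as a model of a condensate of bosons with the Riesz kinetic energy. We derive it from the linear $N$-body Schrödinger equation, in every dimension $d$ and for every Lévy index $0<\alpha<2$. The pair interaction is an arbitrary repulsive short-range potential, hard cores included. The FGPE is shown to give both the ground state and the time evolution, the latter for as long as its solution stays smooth. The cubic coefficient is the fractional scattering length, which reduces to the Riesz capacity for hard spheres. The attractive equation is also derived for $d=1$ and $\alpha>1$.

**Cubic Schrödinger equations with fractional derivatives are widely used to model solitons and vortices. Their interpretation as equations for a quantum gas has rested on an analogy with ordinary Bose–Einstein condensates. This article replaces the analogy by a proof and identifies the coefficient of the nonlinearity. Lévy flights serve as the main tool: the correlation between one boson and all the others is described by the probability that a flight avoids a cloud of scatterers.**

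## I. Introduction: the conjectured FGPE

In Laskin's quantum mechanics [1], the kinetic energy is $T=\frac12(-\Delta)^{\alpha/2}$, where $\alpha$ is the Lévy index (LI). Malomed's review [2] conjectures, in its Sec. II C, that a Bose–Einstein condensate (BEC) of such particles obeys

$$i\partial_t\varphi=T\varphi+U(x)\varphi+g|\varphi|^2\varphi ,\qquad \|\varphi\|_2=1. \tag{1}$$

In the scaled form used there, the field is $\sqrt{|g|}\,\varphi$. The derivation of Eq. (1) is the theoretical problem singled out in the conclusion of that review.

For $\alpha=2$, the ground-state problem was solved in Refs. [3], and the dynamical one in Refs. [4,5]. Three-body forces were treated recently [6]. For $\alpha<2$, the derivations known to us concern weak long-range forces, which lead to nonlocal Hartree equations [7]. Attractive contact forces at $d=\alpha=1$ were recently analyzed by renormalization and mean-field approximations [8]. We know of no earlier derivation of Eq. (1) with $\alpha<2$ in the Gross–Pitaevskii regime, where collisions are rare and strong.

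The usual methods meet three obstacles:

- Dyson's lemma [9] relies on a local kinetic energy.
- The two-body problem does not separate in center-of-mass coordinates.
- For $\alpha<d/2$, the quartic energy is not controlled by the kinetic one.

We overcome them with a single correlation factor, built from Lévy flights in Sec. III. It is applied to the energy in Sec. IV and to the dynamics in Sec. V.

Several ideas are borrowed. The probabilistic view of the scattering length goes back to Kac, and was extended to stable processes by Siudeja [10]. Capacitary terms produced by *fixed* obstacles are known in homogenization theory, also for fractional operators [11]. Our trial state is a normalized variant of Dyson's [9]. Reserving part of the kinetic energy in the lower bound follows Refs. [12], and correcting observables by pair correlations follows Refs. [5]. The last step adapts Struwe's relative-energy argument [13].

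## II. The many-body model and the results

### A. The Hamiltonian and the coupling constant

Let $d\ge1$ and $0<\alpha<2$. On symmetric functions in $L^2(\mathbb R^{dN})$, consider

$$H_N=\sum_{i=1}^N h_i+\sum_{i<j}V_N(x_i-x_j),\qquad h=T+U, \tag{2}$$

defined by its quadratic form. The potential $V_N$ is even and measurable, with values in $[0,\infty]$. Wave functions vanish where it is infinite. For $M\ge1$, set

$$g_N(M)=N\min_{\omega\in H^{\alpha/2}}\Big\{\langle\omega,(2T+M)\omega\rangle+\int V_N(1-\omega)^2dx\Big\}. \tag{3}$$

We assume only that

$$V_N(x)=0\ \text{ for }|x|>\ell_N,\qquad N\ell_N^d\to0,\qquad g_N(1)\to g\in(0,\infty). \tag{4}$$

This covers three regimes.

**(i) $\alpha<d$.** This includes all fractional two-dimensional (2D) models. Take $V_N=\ell^{-\alpha}V(x/\ell)$, with $\ell=N^{-1/(d-\alpha)}$ and a nonzero, compactly supported $V\ge0$. Rescaling Eq. (3) gives the fractional scattering length,

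$$g=\inf_\omega\Big\{\langle\omega,(-\Delta)^{\alpha/2}\omega\rangle+\int V(1-\omega)^2dx\Big\}.$$

For a hard sphere of radius $a$, this is its Riesz capacity [14],

$$g=\frac{2^\alpha\pi^{d/2}\,\Gamma(d/2)}{\Gamma\big(\frac{d-\alpha}2\big)\,\Gamma\big(1+\frac{d-\alpha}2\big)}\,a^{d-\alpha}.$$

The formula yields $g=4a$ for $d=2$, $\alpha=1$, and the familiar $4\pi a$ for $d=3$, $\alpha\to2$.

**(ii) $\alpha=d=1$.** The kernel of $(2T+1)^{-1}$ is $\pi^{-1}\ln(1/|x|)+O(1)$ near zero. Hence hard rods with $\ell_N=e^{-\pi N/g}$ satisfy (4).

**(iii) $\alpha>d=1$.** The same kernel is bounded, so the last condition in (4) holds if $N\int V_N\to g$.

### B. Ground states and dynamics

Let $\gamma_N^{(k)}$ be the $k$-particle density matrix of $\Psi_N$, with unit trace. We say that $\Psi_N$ *condenses into* $\varphi$ if $\gamma_N^{(k)}\to|\varphi^{\otimes k}\rangle\langle\varphi^{\otimes k}|$ in trace norm for every $k$. It suffices to check this for $k=1$. The energy of Eq. (1) is

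$$\mathcal E(\varphi)=\langle\varphi,h\varphi\rangle+\frac g2\int|\varphi|^4dx .$$

**Theorem 1 (ground states).** *Assume (4). Let $U\ge0$ be locally bounded, with $U\to\infty$ at infinity. Then $N^{-1}\inf\operatorname{spec}H_N$ converges to $e=\min_{\|\varphi\|_2=1}\mathcal E(\varphi)$. The minimizer is unique up to a phase, and every normalized sequence with energy $Ne+o(N)$ condenses into it.*

For the dynamics, let $U$ be smooth and bounded with all its derivatives. Adding a constant, we take $U\ge0$. Let $\varphi_0\in H^\infty=\bigcap_sH^s$ be normalized. By the standard Sobolev theory, Eq. (1) has a unique $H^\infty$ solution on a maximal interval $[0,t_*)$. For $d=1$ and $\alpha\ge1$, one has $t_*=\infty$. This follows from energy conservation and the Sobolev ($\alpha>1$) or Brezis–Gallouët ($\alpha=1$) inequality.

**Theorem 2 (dynamics).** *Assume (4). Suppose that $\Psi_N$ condenses into $\varphi_0$ and*

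$$\limsup_{N\to\infty}N^{-1}\langle\Psi_N,H_N\Psi_N\rangle\le\mathcal E(\varphi_0). \tag{5}$$

*Then $e^{-itH_N}\Psi_N$ condenses into the solution $\varphi(t)$ of Eq. (1) for every $t\in[0,t_*)$. Such initial states exist for every $\varphi_0$.*

An attractive counterpart is given in Sec. V E.

### C. Notation and limit measures

Write $\delta_yf=f(\cdot+y)-f$. With the jump kernel $J(y)=c_{d,\alpha}|y|^{-d-\alpha}$, put

$$\mathcal J(f,u)=\int J\,\delta_yf\,\delta_yu\,dy,\qquad \mathcal J(f)=\int J|\delta_yf|^2dy .$$

Then $\langle f,Tf\rangle=\frac12\int\mathcal J(f)\,dx$, and $T(fu)=fTu+uTf-\mathcal J(f,u)$. An index $j$ on $\delta_y$ or $\mathcal J$ refers to the variable $x_j$.

The kernel $p_s$ of $e^{-sT}$ is a positive, radially decreasing probability density, with $\|\nabla p_s\|_1=Cs^{-1/\alpha}$. The kernel of $(2T+M)^{-1}$ is $G_M=\int_0^\infty e^{-Ms}p_{2s}\,ds$.

We single out $x=x_1$, and write $X=(x_2,\dots,x_N)$ and

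$$V_X(x)=\sum_{j\ge2}V_N(x-x_j),\qquad \rho_X=\frac1{N-1}\sum_{j\ge2}\delta(\cdot-x_j),\qquad \rho^M=p_{1/M}*\rho_X .$$

The symbol $\mathbb E$ denotes the average over $|\Psi_N|^2$. Norms $\|\cdot\|_p$ of functions of $(x,X)$ are taken in $x$, at fixed $X$.

Call a sequence of normalized symmetric states *admissible* if $\langle T_1\rangle$ is bounded and the one-particle densities are tight. Then $\gamma_N^{(1)}$ is precompact in trace norm. By the quantum de Finetti theorem [15], along a subsequence,

$$\gamma_N^{(k)}\to\int|w^{\otimes k}\rangle\langle w^{\otimes k}|\,d\mu(w)\quad\text{in trace norm, for all }k. \tag{6}$$

Here the *limit measure* $\mu$ is a probability measure on the unit sphere of $L^2$. By lower semicontinuity, $\int\langle w,Tw\rangle d\mu\le\liminf\langle T_1\rangle$. Convergence of moments shows that the random measure $\rho_X$ converges in law to $|w|^2dx$, with $w$ distributed according to $\mu$.

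We always let $N\to\infty$ before $M\to\infty$. The symbol $o_M$ denotes a quantity that vanishes as $M\to\infty$. Like the constants $C$, it may depend on the energy bound and on bounds for fixed test functions, but not on the subsequence.

For normalized $w$, one has $\|\delta_y|w|^2\|_1\le C\min(1,|y|^{\alpha/2})\|w\|_{H^{\alpha/2}}$. Therefore

$$\big\|k*|w|^2-|w|^2\big\|_1\le o_M\|w\|_{H^{\alpha/2}}\qquad\text{for }k=p_{1/M}\text{ or }k=MG_M. \tag{7}$$

Fix $q\in(1,2)$ such that $H^{\alpha/2}\subset L^{q'}$, where $1/q+1/q'=1$, and set $\theta=2/q-1$. For $0\le b\le1$, Hölder's inequality gives $\int b|\psi|^2\le C\|b\|_1^\theta\|\psi\|_{H^{\alpha/2}}^2$. Thus, for an admissible sequence, any $0\le b(x,X)\le1$ and any $\kappa>0$,

$$\mathbb E\,b\le\operatorname{Prob}\big(\|b\|_1>\kappa\big)+C\kappa^\theta . \tag{8}$$

## III. Screening by Lévy flights

### A. The two-body problem

The minimizer $\omega=\omega_M$ of Eq. (3) is unique and even, and satisfies $0\le\omega\le1$. If $V=V_N$ is bounded, the Euler–Lagrange equation gives

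$$\omega=G_M*\sigma,\qquad\sigma=V(1-\omega)\ge0,\qquad\int\sigma=M\int\omega=\frac{g_N(M)}N. \tag{9}$$

For general $V_N$, the value of (3) for $\min(V_N,n)$ increases to $g_N(M)$ as $n\to\infty$, by weak compactness and Fatou's lemma.

**Lemma 1.** *For every $M\ge1$, $g_N(M)\to g$. Moreover, $N\|\omega_2\|_2^2\to0$.*

*Proof.* For bounded $V$, split $G_1$ at a height $A$. Equation (9) and $\omega_1\le1$ give

$$N\|\omega_1\|_2^2\le\frac{A\,g_N(1)^2}N+g_N(1)\,\|(G_1-A)_+\|_1 .$$

Using $\omega_1$ as a trial function, we see that $g_N(M)-g_N(1)$ lies between zero and $M-1$ times the right-hand side. This last bound passes to unbounded $V_N$ by truncation. Let $N\to\infty$ and then $A\to\infty$. The second claim follows from $g_N(1)\le g_N(2)-N\|\omega_2\|_2^2$. ∎

In the rest of this section, $V=V_N$ is bounded. No bound on $\|V\|_\infty$ enters the estimates.

### B. The correlation factor

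Let $Z$ and $Y^2,\dots,Y^N$ be independent processes starting from $x$ and $x_2,\dots,x_N$. We need two variants.

- *Frozen scatterers:* $Z$ has generator $-2T$, the $Y^j$ are at rest, and $L=2T_1$.
- *Moving scatterers:* every process has generator $-T$, and $L=\sum_{i=1}^NT_i$.

In both variants, $Z-Y^j$ has generator $-2T$. Given the paths, place *marks of type $j$* on the time axis by independent Poisson processes with intensities $V(Z_s-Y^j_s)$. Let $\tau$ be an independent exponential time of rate $M$. Probabilities and averages in this model are denoted by $\mathsf P$ and $\mathsf E$. Define

$$F(x,X)=\mathsf P(\text{no mark before }\tau),\qquad W=1-F .$$

By the Feynman–Kac formula, $F=M(L+V_X+M)^{-1}1$, and $\omega(x-x_j)$ is the probability of a $j$-mark before $\tau$. Consequently,

$$(L+V_X)F=MW,\qquad F\le1-\omega(x-x_j),\qquad W\le\sum_{j\ge2}\omega(x-x_j). \tag{10}$$

In particular, $\|W\|_2^2\le\|W\|_1\le g_N(M)/M$. The next lemma shows that the bounded potential $MW$ approximates $g$ times the density.

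**Lemma 2.** *For an admissible sequence with limit measure $\mu$, in both variants,*

$$\limsup_N\mathbb E\|MW-g\rho^M\|_1\le o_M,\qquad\limsup_N\mathbb E\|MW\|_2^2\le g^2\!\int\|w\|_4^4\,d\mu .$$

*Proof.* Put $S=M\sum_j\omega(x-x_j)\ge MW$. By Eqs. (4) and (9) and Lemma 1,

$$\sup_X\|S-gMG_M*\rho_X\|_1\to0. \tag{11}$$

We have $MW\le\min(M,S)$, and $b\mapsto\|\min(M,b)\|_2^2$ is $2M$-Lipschitz on nonnegative $L^1$ functions. The second claim thus follows from Eq. (11), the convergence in law of $\rho_X$, and Young's inequality.

The same convergence and Eq. (7) give $\lim\mathbb E\|MG_M*\rho_X-\rho^M\|_1\le o_M$. It remains to bound $\|S-MW\|_1=\int S-M\int W$.

*Isolated scatterers.* Let $r=\eta N^{-1/d}$, with $\eta>0$ fixed. Let $I$ be the set of $j\ge2$ such that $x_j$ is at distance at least $r$ from all other scatterers. Apply Eq. (8) to the indicator of $\bigcup_jB(x_j,r)$, whose volume is at most $C\eta^d$. By symmetry,

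$$\mathbb E\big(1-|I|/N\big)\le C\eta^{d\theta}+1/N. \tag{12}$$

For a radially decreasing $f\ge0$ and any point $z$,

$$\sum_{k\in I,\ |z-x_k|\ge r/2}f(z-x_k)\le Cr^{-d}\|f\|_1. \tag{13}$$

Indeed, each $B(x_k,r/2)$ contains a ball of radius $r/4$ whose points are no farther from $z$ than $x_k$ is, and these balls are disjoint.

*Disjoint events.* Let $\zeta_j$ be the time of the first $j$-mark. Take $s_0=0$ for frozen scatterers and $s_0\in(0,1)$ for moving ones. For $j\in I$, consider the event that $s_0\le\zeta_j<\tau$ and no mark of a type $k\in I\setminus\{j\}$ occurs in $(\zeta_j,\tau)$. These events are almost surely disjoint, and each implies a mark before $\tau$. The strong Markov property and the union bound give

$$W\ge\sum_{j\in I}\mathsf E\Big[\mathbf 1_{\{s_0\le\zeta_j<\tau\}}\Big(1-\sum_{k\in I\setminus\{j\}}\omega\big(Z_{\zeta_j}-Y^k_{\zeta_j}\big)\Big)\Big]. \tag{14}$$

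For frozen scatterers, $|Z_{\zeta_j}-x_j|\le\ell_N$, and $2\ell_N\le r/2$ for large $N$. By Eqs. (9) and (13), the inner sum is at most $C\eta^{-d}/M$.

For moving scatterers, $Y^k$ is independent of $(Z,\zeta_j,\tau)$. Averaging over it replaces $\omega$ by $p_s*G_M*\sigma$, with $s=\zeta_j\ge s_0$. The function $p_s*G_M$ is radially decreasing, has integral $1/M$, and is bounded by $p_{s_0}(0)/M$. At most one scatterer in $I$ is omitted from the sum (13). Hence the averaged inner sum is at most $C\eta^{-d}/M+Cp_{s_0}(0)/N$.

Finally, Eq. (9) gives

$$NM\!\int\mathsf P(\zeta_j<\tau)\,dx=g_N(M),\qquad NM\!\int\mathsf P(\zeta_j<s_0)\,dx\le3Ms_0\,g_N(1/s_0).$$

The second bound is needed only for $s_0>0$. It uses $\mathsf P(\zeta_j<s_0)\le3\,\omega_{1/s_0}(x-x_j)$.

Integrate Eq. (14) over $x$ and use Eq. (12). Let $N\to\infty$ and then $s_0\to0$. This gives

$$\limsup_N\mathbb E\|S-MW\|_1\le C\eta^{d\theta}+C\eta^{-d}/M .$$

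The choice $\eta^d=M^{-1/2}$ completes the proof. ∎

### C. Dependence on the coordinates

For moving scatterers, Eq. (10) gives

$$W=\int_0^\infty e^{-Ms}e^{-sL}(V_XF)\,ds. \tag{15}$$

Since $\|\delta_yp_s\|_1\le C\min(1,|y|s^{-1/\alpha})$, the function $F$ is Hölder continuous with some exponent greater than $\alpha/2$. The Hölder constant depends on $N$, so we also need uniform estimates.

**Lemma 3.** *For moving scatterers, uniformly in $X$ and in large $N$,*

$$\|\delta_y^1W\|_2^2\le C\min(|y|^\alpha,1/M), \tag{16}$$

*and, for arbitrary functions $b_j(y)$,*

$$\Big\|\sum_{j\ge2}\int Jb_j\,\delta_y^jF\,dy\Big\|_q\le CM^{-\theta/2}\Big(\frac1N\sum_{j\ge2}\int J|b_j|^2dy\Big)^{1/2}. \tag{17}$$

*Proof.* The bound $C/M$ follows from $\|W\|_2^2\le C/M$. By Eq. (10), $V_XF\le\sum_j\sigma(x-x_j)$, so $\|V_XF\|_1\le C$ for every $X$. Writing $p_s=p_{s/2}*p_{s/2}$ in Eq. (15), we obtain

$$\|\delta^1_yW\|_2^2\le\|W\|_\infty\|\delta^1_{-y}\delta^1_yW\|_1\le C\int_0^\infty\min(1,|y|^2s^{-2/\alpha})\,ds=C'|y|^\alpha .$$

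For Eq. (17), we may assume by approximation that the $b_j$ vanish near $y=0$. Define

$$\beta_j(s,\xi)=\frac1{p_s(\xi)}\int J(y)\,b_j(y)\big[p_s(\xi-y)-p_s(\xi)\big]dy .$$

With $P_s=e^{-sT}$ and real bounded $f$, Jensen's inequality gives the standard reverse Poincaré inequality [16],

$$P_s(f^2)-(P_sf)^2=\int_0^sP_t\,\mathcal J(P_{s-t}f)\,dt\ge s\,\mathcal J(P_sf).$$

Since $\int\beta_jfp_s\,d\xi=\int Jb_j\,(\delta_yP_sf)(0)\,dy$, duality yields

$$\int|\beta_j|^2p_s\,d\xi\le s^{-1}\int J|b_j|^2dy. \tag{18}$$

Let $O_j$ be the event that marks occur before $\tau$ and all of them have type $j$. On this event, let $\tau_j$ be the last such mark. The events $O_j$ are disjoint, and $F+\mathsf P(O_j)$ does not depend on $x_j$. Decomposing according to $\tau_j=s$ gives

$$\mathsf P(O_j)=\int_0^\infty e^{-Ms}\,\mathsf E\Big[e^{-\int_0^s\sum_{k\ne j}V(Z_t-Y^k_t)dt}\;V(Z_s-Y_s^j)\,F(Z_s,Y_s)\Big]ds .$$

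The coordinate $x_j$ enters only through the density $p_s(\cdot-x_j)$ of the endpoint $Y^j_s$. Therefore

$$\sum_j\int Jb_j\,\delta^j_yF\,dy=-\mathsf E\sum_j\mathbf 1_{O_j}\,\beta_j\big(\tau_j,Y^j_{\tau_j}-x_j\big).$$

Apply Jensen's inequality, the disjointness of the $O_j$, and $V(x-x_j)F\le\sigma(x-x_j)$. The $q$th power of the modulus is then at most

$$\sum_j\int_0^\infty e^{-Ms}\,\mathsf E\big[\sigma(Z_s-Y_s^j)\,|\beta_j(s,Y_s^j-x_j)|^q\big]ds .$$

Integration over $x$ replaces $\sigma$ by $g_N(M)/N$. By Eq. (18), the result is at most

$$\frac CN\sum_j\Big(\int J|b_j|^2dy\Big)^{q/2}\int_0^\infty e^{-Ms}s^{-q/2}ds .$$

Since $q<2$, the last integral equals $CM^{q/2-1}$. Concavity of the power $q/2$ gives Eq. (17). ∎

## IV. The energy of the fractional gas

### A. The lower bound: a Dyson lemma for jumps

**Proposition 1.** *Assume (4) and $U\ge0$. For an admissible sequence with limit measure $\mu$,*

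$$\liminf_N N^{-1}\langle\Psi_N,H_N\Psi_N\rangle\ge\int\mathcal E(w)\,d\mu(w).$$

*Proof.* Replace $V_N$ by $\min(V_N,n_N)$, with $n_N$ so large that (4) is preserved. This does not raise the energy. We use frozen scatterers.

Split $T=T^<+T^>$ into jumps shorter and longer than a length $R$. The operator $T^>$ is bounded, and its form increases to that of $T$ as $R\to0$. Put $\tilde F=1-(1-\varepsilon)W\in[\varepsilon,1]$. Equation (10) and $T^>W\ge-J(R)\|W\|_1$ give

$$(2T^<+V_X)\tilde F\ge(1-\varepsilon)MW-CJ(R)/M .$$

The elementary inequality $|\delta_y\psi|^2\ge\delta_y\tilde F\;\delta_y(|\psi|^2/\tilde F)$ implies $T^<\ge(T^<\tilde F)/\tilde F$ as quadratic forms. Hence, for every $X$,

$$2T+V_X\ge2T^>+(1-\varepsilon)MW-\frac{CJ(R)}{\varepsilon M}. \tag{19}$$

Thus the short jumps replace the singular potential by a bounded one, and the long jumps remain available.

By symmetry, $N^{-1}\langle H_N\rangle=\langle U_1\rangle+\frac12\langle2T_1+V_X\rangle$. Fix $\Lambda\ge1$. Lemma 2 and Eq. (8), applied to $b=\min(1,|MW-g\rho^M|)$, yield

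$$\liminf_N\mathbb E\,MW\ge\lim_N\mathbb E\min(g\rho^M,\Lambda)-\Lambda\,o_M .$$

By symmetry again, the last average equals $\mathbb E\int\min(g\rho^M,\Lambda)\,d\rho_X+o(1)$. It therefore converges to

$$\iint|w|^2\min\big(g\,p_{1/M}*|w|^2,\Lambda\big)\,dx\,d\mu .$$

Insert this in Eq. (19). Use Eq. (6) for $T^>$ and lower semicontinuity for $U$. Let $M\to\infty$, and then $\Lambda\to\infty$, $R\to0$ and $\varepsilon\to0$. ∎

### B. The upper bound: adding the bosons one by one

**Proposition 2.** *Assume (4). Let $\varphi\in H^\infty$ be normalized, with $U\varphi\in L^2$. There are symmetric states that condense into $\varphi$ and satisfy $\limsup N^{-1}\langle H_N\rangle\le\mathcal E(\varphi)$.*

*Proof.* Here $V_N$ is not truncated. Put $\omega=\omega_2$ and $d\nu=|\varphi|^2dx$. Define

$$F_1=1,\qquad F_n=1-\max_{j<n}\omega(x_n-x_j),\qquad f_n=F_n/\|F_n\|_{L^2(d\nu(x_n))}.$$

The norm in the denominator is at least $1-\|\varphi\|_\infty(N\|\omega\|_2^2)^{1/2}$. By Lemma 1, $f_n^2\le\lambda F_n^2$ with a constant $\lambda=\lambda_N\to1$.

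Set $\Theta=\prod_nf_n$. Under the probability measure $\Theta^2\nu^{\otimes N}$, the density of each $x_n$ relative to $\nu$, given the preceding coordinates, is at most $\lambda$. Let $\bar\Theta^2$ be the average of $\Theta^2$ over permutations, and take $\Psi_N=\bar\Theta\,\varphi^{\otimes N}$.

For a symmetric kernel $k\ge0$, define

$$\mathcal D_k(\Theta)=\frac12\sum_i\int k(x_i,x_i')\,|\Theta'-\Theta|^2\,dx_i\,dx_i'\prod_{l\ne i}d\nu(x_l),$$

where a prime replaces $x_i$ by $x_i'$. The triangle inequality gives $\mathcal D_k(\bar\Theta)\le\mathcal D_k(\Theta)$. We claim that

$$\mathcal D_k(\Theta)\le\frac{\lambda^2N(N-1)}2\iint kD\,dx\,dx',\qquad D(x,x')=\int|\omega(x-z)-\omega(x'-z)|^2d\nu(z). \tag{20}$$

Fix $i$. The product $B=\prod_{n>i}f_n$ is a unit vector in the later variables, so

$$\|f_i'B'-f_iB\|^2=(f_i'-f_i)^2+f_if_i'\,\|B'-B\|^2 .$$

The first term, averaged over the earlier variables, is at most $\lambda^2(i-1)D$. For $n>i$, the inequality $\big\|u/\|u\|-v/\|v\|\big\|^2\le\|u-v\|^2/(\|u\|\|v\|)$ gives $\int f_nf_n'\,d\nu(x_n)\ge1-\lambda D/2$. Integrating from the last variable backwards, we find $\|B'-B\|^2\le(N-i)\lambda D$. Since $f_if_i'\le\lambda$, this proves Eq. (20).

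For $k=|\varphi(x)|^2|\varphi(x')|^2$, one has $\mathcal D_k(\bar\Theta)=N(1-\langle\varphi,\gamma_N^{(1)}\varphi\rangle)$. Equation (20) bounds this by $CN^2\|\omega\|_2^2=o(N)$, which proves condensation.

For the energy, use the identity

$$|\varphi'\bar\Theta'-\varphi\bar\Theta|^2=\operatorname{Re}(\varphi^*\varphi')(\bar\Theta'-\bar\Theta)^2+\bar\Theta^2\operatorname{Re}\varphi^*(\varphi-\varphi')+\bar\Theta'^2\operatorname{Re}\varphi'^*(\varphi'-\varphi).$$

With $k=J(x-x')|\varphi(x)||\varphi(x')|$, it gives

$$\Big\langle\sum_ih_i\Big\rangle\le\mathcal D_k(\bar\Theta)+\sum_i\int m_i\operatorname{Re}(\varphi^*h\varphi)\,dx .$$

Here $m_i=\int\Theta^2\prod_{l\ne i}d\nu(x_l)$. Since $m_i\le\lambda$ and $\int m_i\,d\nu=1$, we have $\int(m_i-1)^2d\nu\le\lambda-1$. The last sum is therefore $N\langle\varphi,h\varphi\rangle+o(N)$.

Now use $2|\varphi||\varphi'|\le|\varphi|^2+|\varphi'|^2$ and $\int|\varphi(z+y)|^2|\varphi(z)|^2dz\le\|\varphi\|_4^4$. Equation (20) gives

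$$\mathcal D_k(\bar\Theta)\le\lambda^2N(N-1)\,\|\varphi\|_4^4\,\langle\omega,T\omega\rangle .$$

Since $F_n\le1-\omega(x_n-x_j)$ for $j<n$, the interaction energy is at most

$$\tfrac12\lambda^2N(N-1)\,\|\varphi\|_4^4\int V_N(1-\omega)^2dx .$$

By Eq. (3), the two contributions add up to at most $\frac12\lambda^2N\,g_N(2)\|\varphi\|_4^4$. Lemma 1 completes the proof. ∎

### C. Proof of Theorem 1

The space $C_c^\infty$ is dense in $H^{\alpha/2}\cap L^4\cap L^2(U\,dx)$. Proposition 2 therefore gives the upper bound by $\inf\mathcal E$.

Sequences with bounded energy per particle are admissible, because $U$ confines. Proposition 1 gives the matching lower bound. It also shows that every limit measure of a sequence with energy $Ne+o(N)$ is carried by minimizers of $\mathcal E$, so minimizers exist.

Since $J>0$, the inequality $\langle w,Tw\rangle\ge\langle|w|,T|w|\rangle$ is strict unless $w$ has a constant phase. The map $\rho\mapsto\mathcal E(\sqrt\rho)$ is strictly convex. The minimizer is thus unique up to a phase, and Eq. (6) gives condensation. ∎

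## V. The dynamics of the fractional gas

### A. Preliminary reductions

Proposition 2 provides the initial states in Theorem 2. Fix a final time $t_1<t_*$.

We use Simon's theorem [17]. If closed nonnegative forms increase to a limit form, their resolvents converge strongly to that of the limit, extended by zero on the orthogonal complement of its domain. Consequently, replacing $V_N$ by $\min(V_N,n)$ changes $e^{-it_1H_N}\Psi_N$ arbitrarily little for large $n$. This replacement preserves (5), and also (4) if $n=n_N$ is large enough.

We may therefore assume that $V_N$ is bounded. By approximation in the form norm, we may also assume that $\Psi_N$ is in the domain of $H_N$. Write $\Psi=e^{-itH_N}\Psi_N$.

Energy conservation bounds $\langle T_1\rangle$. Let $\eta_R(x)=\eta_1(x/R)$ be smooth, equal to $0$ for $|x|<R$ and to $1$ for $|x|>2R$. Only $T_1$ fails to commute with $\eta_R(x_1)$, so

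$$\Big|\frac d{dt}\mathbb E\,\eta_R\Big|\le C\,\|\mathcal J(\eta_R)\|_\infty^{1/2}\langle T_1\rangle^{1/2}\le CR^{-\alpha/2}.$$

The sequence is thus admissible at every time. By Proposition 1, every limit measure at time $t$ satisfies

$$\int\mathcal E(w)\,d\mu\le\mathcal E(\varphi_0)=\mathcal E(\varphi(t)). \tag{21}$$

In particular, $\int\|w\|_4^4\,d\mu\le C$.

### B. The equation of motion for dressed observables

From now on, $F$ refers to moving scatterers. For $u\in H^\infty$, define

$$\Phi_u(X)=\int u^*F\,\Psi\,dx,\qquad\Phi_u^0(X)=\int u^*\Psi\,dx .$$

Since $\|W\|_2^2\le C/M$,

$$|\Phi_u-\Phi_u^0|\le CM^{-1/2}\|\Psi(\cdot,X)\|_2. \tag{22}$$

Thus $\langle\Phi_u,\Phi_v\rangle$ equals $\operatorname{Tr}\big(\gamma_N^{(1)}|u\rangle\langle v|\big)$ up to $O(M^{-1/2})$. Put $h_w=h+g|w|^2$.

**Proposition 3.** *Let $u,v$ range over a bounded subset of $H^\infty$. For fixed $M$, the derivative of $\langle\Phi_u,\Phi_v\rangle$ is bounded uniformly in $t$ and large $N$. Along a subsequence with limit measure $\mu$ at time $t$,*

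$$\limsup_N\Big|\frac d{dt}\langle\Phi_u,\Phi_v\rangle-i\int\big[\langle w,h_wu\rangle\langle v,w\rangle-\langle w,u\rangle\langle h_wv,w\rangle\big]d\mu\Big|\le o_M ,$$

*with $o_M$ independent of $t$.*

*Proof.* First we show that

$$\frac1N\sum_{j\ge2}\int\mathcal J_j(\Phi_v)\,dX\le C. \tag{23}$$

The difference $\delta^j_y\Phi_v$ is the sum of two terms. One is bounded by $\|v\|_2\|\delta_y^j\Psi\|_2$, and is controlled by the kinetic energy. The other is $a_j(y)=\int v^*\Psi\,\delta_y^jF\,dx$. Equation (17) with $b_j=a_j^*$ gives

$$\sum_j\int J|a_j|^2dy\le\frac CN\,\|\Psi(\cdot,X)\|_{q'}^2 .$$

Integration over $X$ and the Sobolev inequality prove Eq. (23).

Let $H'$ be the part of $H_N$ that involves only $X$. The product rule and Eq. (10) give, for smooth $\Phi(X)$,

$$H_N(Fu\Phi)=Fu\,H'\Phi+\mathcal C_u\Phi,$$

$$\mathcal C_u\Phi=\big[F\,hu+MWu-\mathcal J_1(F,u)\big]\Phi-u\sum_{j\ge2}\mathcal J_j(F,\Phi). \tag{24}$$

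The product rule is justified by mollifying $F$, because $LF$ is bounded and $F$ has a Hölder exponent above $\alpha/2$. Tested against $\Psi$, the identity extends to $\Phi\in H^{\alpha/2}$, with $H'$ understood as a form. The two terms containing $H'$ cancel in the time derivative, leaving

$$\frac d{dt}\langle\Phi_u,\Phi_v\rangle=i\langle\Psi,\mathcal C_u\Phi_v\rangle-i\langle\mathcal C_v\Phi_u,\Psi\rangle .$$

It suffices to treat $\langle\Psi,\mathcal C_u\Phi_v\rangle$. We take the four terms of Eq. (24) in turn.

1. The term $F\,hu$ contributes $\langle\Psi,(hu)\Phi_v^0\rangle+O(M^{-1/2})$.

2. By Eq. (16) and dominated convergence,
$$\|\mathcal J_1(F,u)\|_2\le C\int J(y)\min(|y|^{\alpha/2},M^{-1/2})\min(|y|,1)\,dy=o_M .$$

3. For the sum over $j$, apply Eq. (17) at each $X$, with $b_j(y)=\delta_y^j\Phi_v(X)$, and pair it with $\Psi(\cdot,X)\in L^{q'}$. By Eq. (23), the contribution is $O(M^{-\theta/2})$.

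4. The term $MWu$ contributes at most $CM$, which proves the asserted boundedness. Replacing $\Phi_v$ by $\Phi_v^0$ in it costs $CM^{-1/2}\mathbb E\|MW\|_2$, by Eq. (22). Replacing $MW$ by $g\rho^M$ then costs $C(\mathbb E\|f\|_q^2)^{1/2}$, where $f=MW-g\rho^M$. By interpolation,
$$\mathbb E\|f\|_q^2\le(\mathbb E\|f\|_1^2)^\theta\,(\mathbb E\|f\|_2^2)^{1-\theta}.$$
We have $\|f\|_1\le C$, and $\lim\mathbb E\|\rho^M\|_2^2\le\int\|w\|_4^4d\mu$. Lemma 2 and Eq. (21) show that both errors are $o_M$ in the limit $N\to\infty$.

What remains is $\langle\Psi,(hu+g\rho^Mu)\Phi_v^0\rangle$, the expectation of a fixed bounded two-body operator. By Eq. (6), it converges to

$$\int\big\langle w,(h+g\,p_{1/M}*|w|^2)u\big\rangle\langle v,w\rangle\,d\mu .$$

Removing $p_{1/M}$ costs $o_M$, by Eqs. (7) and (21) and the same interpolation. ∎

### C. The relative energy

For $\varphi=\varphi(t)$, set $\chi=h_\varphi\varphi=i\dot\varphi$ and $m=\langle\varphi,\chi\rangle$. Take $\Lambda=2+5\sup_{t\le t_1}\|\chi\|_2$, and define

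$$K_t=\Lambda+(2m-\Lambda)|\varphi\rangle\langle\varphi|-|\chi\rangle\langle\varphi|-|\varphi\rangle\langle\chi|,$$

$$\mathcal R_t(w)=\mathcal E(w)-\mathcal E(\varphi)+\langle w,K_tw\rangle .$$

Let $\mathcal P_t(w)$ be the derivative of $\langle w,K_tw\rangle$, computed with $\|w\|_2=1$ by the rule

$$\frac d{dt}\langle v,w\rangle=\langle\dot v,w\rangle-i\langle h_wv,w\rangle .$$

This is an algebraic definition, and $w$ need not solve any equation.

**Lemma 4.** *For normalized $w\in H^{\alpha/2}\cap L^4$ and $t\le t_1$,*

$$\mathcal R_t(w)\ge1-|\langle\varphi,w\rangle|^2,\qquad|\mathcal P_t(w)|\le C\,\mathcal R_t(w).$$

*Proof.* Both functionals are invariant under a constant phase of $w$, so assume $c=\langle\varphi,w\rangle\ge0$. Put $z=w-\varphi$ and $Q=\|z\|_2^2+\|z\|_4^4$. Then $\|z\|_2^2=2(1-c)\le2$ and $\|z\|_3^3\le Q$. Pointwise,

$$|\varphi+z|^4-|\varphi|^4-4|\varphi|^2\operatorname{Re}(\varphi^*z)=\big(2\operatorname{Re}(\varphi^*z)+|z|^2\big)^2+2|\varphi|^2|z|^2\ge\tfrac13|z|^4 .$$

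Hence

$$\mathcal E(w)-\mathcal E(\varphi)\ge2\operatorname{Re}\langle\chi,z\rangle+\tfrac g6\|z\|_4^4. \tag{25}$$

The choice of $\Lambda$ gives

$$\langle w,K_tw\rangle+2\operatorname{Re}\langle\chi,z\rangle=(1-c)\big[\Lambda(1+c)-2mc+2\operatorname{Re}\langle\chi,z\rangle\big]\ge\|z\|_2^2 .$$

Thus $\mathcal R_t\ge\|z\|_2^2+\frac g6\|z\|_4^4$, which proves the first claim.

For the second, let $a=\langle\chi,w\rangle$, $\rho=|\varphi|^2$ and $\varrho=|w|^2-\rho=2\operatorname{Re}(\varphi^*z)+|z|^2$. Equation (1) gives

$$\dot\rho=2\operatorname{Im}(\varphi^*\chi),\qquad\dot\chi=-ih_\varphi\chi+g\dot\rho\varphi,\qquad\dot m=g\int\rho\dot\rho .$$

The differentiation rule then yields

$$\dot c=-ig\int\varrho\,\varphi^*w,\qquad\dot a=g\int\dot\rho\,\varphi^*w-ig\int\varrho\,\chi^*w ,$$

$$\mathcal P_t=2(2m-\Lambda)c\operatorname{Re}\dot c+2\dot mc^2-2c\operatorname{Re}\dot a-2\operatorname{Re}(a^*\dot c).$$

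Here $\operatorname{Re}\dot c=g\int\varrho\operatorname{Im}(\varphi^*z)=O(Q)$. Also $\dot c=O(\|z\|_2+Q)$ and $a=m+O(\|z\|_2)$, so $\operatorname{Re}(a^*\dot c)=O(Q)$.

In $\operatorname{Re}\dot a$, the two terms linear in $z$ are $\pm g\int\dot\rho\operatorname{Re}(\varphi^*z)$, and they cancel. Therefore $\operatorname{Re}\dot a=\dot m+O(Q)$, and

$$\mathcal P_t=2\dot m\,c(c-1)+O(Q)=O(Q).$$

Since $Q\le C\mathcal R_t$, the proof is complete. ∎

### D. Proof of Theorem 2

Let $r_N(t)=\operatorname{Tr}\big(\gamma_N^{(1)}(t)K_t\big)$ and $\bar r(t)=\limsup_Nr_N(t)$. This function is bounded and measurable, and $\bar r(0)=0$. By Eq. (21), every limit measure at time $t$ satisfies

$$0\le\int\mathcal R_t\,d\mu\le\int\langle w,K_tw\rangle\,d\mu\le\bar r(t). \tag{26}$$

Define $\tilde r_N$ from $r_N$ by replacing the expectation of each rank-one operator $|u\rangle\langle v|$ in $K_t$ with $\langle\Phi_u,\Phi_v\rangle$. By Eq. (22), $|\tilde r_N-r_N|\le CM^{-1/2}$.

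Fix $t$. Choose a subsequence that realizes $\limsup_N\tilde r_N'(t)$ and has a limit measure $\mu$. Use Proposition 3, and use Eq. (22) for the terms containing $\dot u$ and $\dot v$. Together with Lemma 4 and Eq. (26), they give

$$\limsup_N\tilde r_N'(t)\le\int\mathcal P_t\,d\mu+o_M\le C\bar r(t)+o_M .$$

For fixed $M$, the derivatives $\tilde r_N'$ are uniformly bounded. Fatou's lemma therefore gives

$$\bar r(t)\le C\int_0^t\bar r(s)\,ds+o_M .$$

Letting $M\to\infty$ and applying Grönwall's inequality, we find $\bar r=0$. By Eq. (26) and Lemma 4, every limit measure at time $t_1$ is carried by the phase multiples of $\varphi(t_1)$. This is the asserted condensation. ∎

### E. Attractive interactions in one dimension

For $d=1<\alpha$, no correlation factor is needed, as in the weak-coupling theory for $\alpha=2$ [18].

**Theorem 3.** *Let $d=1$, $1<\alpha<2$ and $V_N=v_N/N$. Let $v_N$ be real, even and bounded, with supports shrinking to zero, $\sup_N\|v_N\|_1<\infty$, and $\int v_N\to g<0$. Then the conclusion of Theorem 2 holds for all $t\ge0$, and $\varphi_0^{\otimes N}$ is an allowed initial state.*

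*Proof.* The space $H^{\alpha/2}$ embeds into bounded Hölder functions, and

$$\|\psi\|_\infty^2\le\varepsilon\langle\psi,T\psi\rangle+C_\varepsilon\|\psi\|_2^2. \tag{27}$$

So the energy controls the kinetic energy, both for $H_N$ and for Eq. (1). This gives admissibility and $t_*=\infty$.

Consider $(v_N-g\,p_{1/M})(x-x_2)$ as a form on $H^{\alpha/2}(dx)$. By the embedding, its norm has upper limit at most $o_M$, uniformly in $x_2$. The same bound holds for $g(|w|^2-p_{1/M}*|w|^2)$, uniformly in normalized $w$. Hence Proposition 1, and Proposition 3 with $F=1$, follow directly from Eq. (6). Likewise, $\varphi_0^{\otimes N}$ satisfies (5).

In Lemma 4, Eq. (25) is replaced by

$$\mathcal E(w)-\mathcal E(\varphi)\ge2\operatorname{Re}\langle\chi,z\rangle+\langle z,Tz\rangle-CQ .$$

Since $\|z\|_4^4\le2\|z\|_\infty^2$, Eq. (27) restores $\mathcal R_t\ge Q$ for a larger $\Lambda$. The argument of Sec. V D now applies unchanged. ∎

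In particular, the free-space cubic solitons with $1<\alpha<2$ discussed in Ref. [2] describe limits of the many-body evolution. They belong to $H^\infty$, by iteration of their stationary equation.

## VI. Conclusion

For repulsive interactions, the FGPE conjectured in Ref. [2] has been derived for all $0<\alpha<2$ and in all dimensions, for ground states and for the dynamics. The microscopic potential enters only through the constant $g$ defined by Eqs. (3) and (4). The attractive FGPE has been derived in the one-dimensional range $1<\alpha<2$, where collapse does not occur.

The theorems give no rate of convergence, and the dynamical statement is limited to the lifetime of the smooth solution. Attractive gases with $\alpha\le d$, including the 2D spin-orbit-coupled model of Ref. [2], are not covered.

**Acronyms**

2D – two-dimensional

BEC – Bose–Einstein condensate

FGPE – fractional Gross–Pitaevskii equation

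LI – Lévy index
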